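\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\cH{\mathcal H}
\def\K{\mathbb K}
\def\PP{\mathbb P}
\def\F{\mathbb F}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{On subfields of small gonality of the Hermitian function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime and let $H$ be the Hermitian function field over the field with $p^2$ elements. In this paper we determine the structure of all subfields of $H$, Galois or not, whose genus $g$ and gonality $\gamma$ satisfy $g\ge128\gamma^5$. Up to geometric isomorphism, each of them is a Galois subfield of a Galois subfield of $H$. The condition on $g$ does not involve $p$, whereas the known rigidity theorem for subfields of $H$ concerns genera of order at least $p$. As a consequence, the number of isomorphism classes of such subfields of a given genus is bounded independently of $p$.
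\end{abstract}

\noindent AMS: 11G20, 14H05, 14H37, 14H51

\section{Introduction}

A function field of genus $g$ over $\F_{q^2}$ has at most $q^2+1+2gq$ rational places, and it is called maximal if it has exactly that many. The basic example is the Hermitian function field $H$, the function field of the plane curve $X^{q+1}+Y^{q+1}+Z^{q+1}=0$. By a theorem of Serre \cite{Lach} all its subfields are maximal. A subfield is called a Galois subfield if it is the fixed field of a group of automorphisms. The Galois subfields of $H$ correspond to the subgroups of $\PGU(3,q)$, and their genera have been computed in a long series of papers, see for example \cite{GSX,MZ}. The same has been done for other maximal function fields, among them the two generalizations of the GK function field \cite{ABB,BM}.

Much less is known about arbitrary subfields of $H$. A subfield that is not isomorphic to any Galois subfield was found only recently by Ma and Wang \cite{MW1}, and infinite families followed in \cite{BBTZ}. In the other direction, Ma and Wang \cite[Theorem B]{MW3} proved that a separable extension $H/F$ of degree at most $q/3$ is Galois. This covers all subfields of genus at least $3q/2$. Their argument uses the Frobenius linear series of $F$, which has degree $q+1$ and is non-special once the genus drops below $q/2$. For a fixed genus and growing $q$ the degree of $H/F$ can be of order $q^2$, and a different approach is needed.

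The case that $q=p$ is a prime is of particular interest. The first maximal function field over $\F_{p^2}$ that is not a subfield of $H$ is a very recent example of Beelen, Montanucci and Niemann with $p=11$, see the account in \cite[Section 1]{MW2}. In this article we prove a structure theorem for $q=p$ whose hypothesis does not involve $p$. We work over an algebraic closure of $\F_p$. Recall that the gonality of a function field is the least degree of a non-constant function in it.

\begin{theorem}\label{main}
Let $p$ be a prime, let $H$ be the Hermitian function field for $q=p$, and let $H/F$ be finite and separable. Suppose that the genus $g$ and the gonality $\gamma$ of $F$ satisfy $g\ge128\gamma^5$. Then the following hold.
\begin{enumerate}
\item $F$ is contained in a Galois subfield $F'$ of $H$ of gonality $\gamma$ with $[H:F']\le p+1$.
\item If $\gamma\ge3$, then the extension $F'/F$ is Galois.
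\item If $\gamma=2$, then $F$ is isomorphic to a Galois subfield of $H$.
\end{enumerate}
\end{theorem}

The field $F'$ belongs to one of four explicit types, and the two Galois steps cannot be merged into one (Remark \ref{two}). Separability is no real restriction, since $H$ is isomorphic to each of its subfields $H^{p^j}$. In Section \ref{last} we deduce a finiteness result that is uniform in $p$, and a restriction on the genera that occur. We do not treat subfields with $g<128\gamma^5$, and we use in an essential way that $q$ is prime. In particular, we do not decide whether every large $p$ admits a maximal function field over $\F_{p^2}$ that is not a subfield of $H$.

The proof combines three known techniques. The vector bundle method of Reider and Lazarsfeld \cite{Laz} extends a function of degree $\gamma$ in $F$ to a pencil of plane curves of small degree. The ramification of this function forces many members of the pencil to touch the Hermitian curve very often. With a variant of the determinant of St\"ohr and Voloch \cite{SV} we show that such members contain lines or self-dual curves of bounded degree. Finally, the extactic curves of the theory of foliations \cite{Per} allow us to pass from these curves to the whole pencil.

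\section{The Hermitian curve and its functions of small degree}

Throughout, $p$ is an odd prime, $n=p+1$, and $\K$ is an algebraic closure of $\F_p$. Points and lines of $\PP^2$ are written as vectors, and $P^{[p]}$ is obtained from $P$ by raising all entries to the $p$-th power. The Hermitian curve $\cH$ is given by $P^{[p]}\cdot P=0$, and $H=\K(\cH)$. The curve $\cH$ is smooth of degree $n$. Its tangent line at $P$ is $P^{[p]}$. This line meets $\cH$ at $P$ with multiplicity $p+1$ if $P$ is $\F_{p^2}$-rational, and with multiplicity $p$ otherwise. For a form, curve or map, the superscript $(p)$ indicates that the coefficients are raised to the $p$-th power.

The following lemma is well known in characteristic zero, see \cite{Laz}.

\begin{lemma}\label{extend}
Let $x\in H$ be non-constant of degree $\delta<n^2/4$. Then there are coprime forms $A,B$ of degree $e<n/2$ such that $x=A/B$ on $\cH$ and $e(n-e)\le\delta$.
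\end{lemma}

\begin{proof}
Let $\mathcal L=x^*\mathcal O(1)$, and let $\mathcal E$ be the kernel of the surjection $\mathcal O_{\PP^2}^{\,2}\to\mathcal L$ given by $1$ and $x$. This is a vector bundle of rank two with $c_1=-n$ and $c_2=\delta$, so $c_1^2-4c_2>0$. If $\mathcal E$ were stable, then $h^0(\mathcal End\,\mathcal E)=1$ and $h^2(\mathcal End\,\mathcal E)=0$, and Riemann--Roch would give $c_1^2-4c_2+4\le1$. Hence the least $e$ with $H^0(\mathcal E(e))\ne0$ is at most $n/2$. A non-zero section of $\mathcal E(e)$ has finitely many zeros, so $0\le c_2(\mathcal E(e))=\delta-e(n-e)$. In particular $e\neq n/2$. The section is a relation $Bx=A$ on $\cH$, and $A,B$ are coprime because $e$ is minimal.
\end{proof}

Let $\mathcal Y$ be a smooth projective curve and let $D$ be differentiation with respect to a separating variable. For $r<p$, a morphism $\beta:\mathcal Y\to\PP^r$ is called classical if $\det(\beta,D\beta,\dots,D^r\beta)\ne0$. Equivalently, its coordinates are linearly independent over $\K(\mathcal Y)^p$. By the degree of $\beta$ we mean that of $\beta^*\mathcal O(1)$. We frequently use that a non-degenerate morphism of degree less than $p$ is classical \cite[Section 1]{SV}. For $\alpha=\beta$ the next lemma is the St\"ohr--Voloch bound.

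\begin{lemma}\label{sv}
Let $\mathcal Y$ have genus $g_0$, and let $\alpha,\beta:\mathcal Y\to\PP^r$ be morphisms with $1\le r<p$ and $\beta$ classical. Then the number of points $Q\in\mathcal Y$ with $\alpha(Q)^{[p]}=\beta(Q)$ is at most
$$\frac{p\deg\alpha}{r}+\deg\beta+(r-1)(g_0-1).$$
\end{lemma}

\begin{proof}
The determinant $\Delta=\det(\alpha^{[p]},\beta,D\beta,\dots,D^{r-1}\beta)$ defines a section of a line bundle of degree $p\deg\alpha+r\deg\beta+r(r-1)(g_0-1)$. If $\Delta=0$, then $\alpha^{[p]}=\sum_{i\le j}a_iD^i\beta$ with $j<r$ and $a_j\ne0$. Applying $D$ gives a linear dependence among $\beta,\dots,D^{j+1}\beta$, which is impossible. So $\Delta\ne0$.

Let $Q$ be one of the points to be counted, and let $D=d/d\tau$ for a local parameter $\tau$ at $Q$. For suitable local lifts of $\alpha$ and $\beta$, Taylor's formula gives
$$\alpha^{[p]}\equiv\beta(Q)\equiv\sum_{i<r}\frac{(-\tau)^i}{i!}D^i\beta\pmod{\tau^r}.$$
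Hence $\Delta$ vanishes at $Q$ to order at least $r$.
\end{proof}

\section{Some preliminary results on plane curves and pencils}

Let $C\ne\cH$ be an irreducible plane curve of degree $c$. We define its excess by
$$\varepsilon(C)=cn-\#\{\text{branches of $C$ centred on }\cH\}.$$
Thus a branch meeting $\cH$ with multiplicity $j$ contributes $j-1$ to $\varepsilon(C)$.

Suppose that $2\le c<p$, and let $P:\mathcal Y\to C$ be the normalization. The Gauss map $P^*=P\times DP$ has degree at most $c^2$, and its image is the dual curve $C^*$. Since $P$ is classical,
\begin{equation}\label{bidual}
P^*\times DP^*=\det(P,DP,D^2P)\,P\ne0 .
\end{equation}
In other words, $P$ is the tangent line of $C^*$ at $P^*$. We call $C$ \emph{self-dual} if $C^*=C^{(p)}$.

\begin{proposition}\label{contact}
Let $k\ge2$, and let $C$ be an irreducible curve of degree $c$ with $2k^3c<p$. Suppose that $C$ is neither a line nor a self-dual curve of degree at most $k$. Then
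$$\varepsilon(C)\le\frac{2pc}{k+3}+\frac{(k+3)(k+4)}{4}\,c^2 .$$
\end{proposition}

\begin{proof}
Let $N$ be the number of points of $\mathcal Y$ at which $P^{[p]}=P^*$. Consider a branch centred at $P_0\in\cH$, with orders $(0,j_1,j_2)$ with respect to lines. Along this branch $P^{[p]}\cdot P\equiv P_0^{[p]}\cdot P \pmod{\tau^p}$, and $j_2\le c<p$. So the branch meets $\cH$ with multiplicity $j_2$ if it is counted by $N$, and with multiplicity $j_1$ if it is not. The Wronskian of $P$ has at most $3c^2$ zeros and vanishes at the branch to order at least $j_1+j_2-3$. Therefore $\varepsilon(C)\le N+3c^2$.

Suppose first that $\deg C^*\le k$. Then $C^*\neq C^{(p)}$ by assumption. The branches counted by $N$ are centred on the curve $(C^*)^{(1/p)}\ne C$, so $N\le kc$ and we are done.

Now suppose that $\deg C^*>k$. Let $\alpha$ and $\beta$ be the compositions of $P$ and $P^*$ with the Veronese embedding of degree $k$ into $\PP^r$, where $r=k(k+3)/2$. Then $\beta$ is non-degenerate of degree at most $kc^2$. We claim that $\beta$ is classical. This is clear if $c\le2k^2$, since then $kc^2<p$.

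Assume that $c>2k^2$ and that $\beta$ is not classical. Choose a non-zero form $\Phi$ over $\K(C)^p$ of least degree $l\le k$ with $\Phi(P^*)=0$. The vector $\nabla\Phi(P^*)$ is non-zero by minimality of $l$, and it is orthogonal to $P^*$ and to $DP^*$. By \eqref{bidual} it is proportional to $P$. Put $j=2k^2$. Up to a common factor, the monomials of degree $j$ in $P$ are then values at $P^*$ of forms of degree $j(l-1)$ over $\K(C)^p$. Modulo $\Phi$, these forms span a space of dimension at most
$$jl(l-1)+1\le jk^2+1<\binom{j+2}{2}.$$
So the monomials of degree $j$ in $P$ are dependent over $\K(C)^p$. However, since $c>j$, they define a non-degenerate morphism of degree $jc<p$. This contradiction proves the claim.

Lemma \ref{sv} now gives $N\le pkc/r+kc^2+rc^2/2$, and the result follows.
\end{proof}

Next let $A,B$ be coprime forms of degree $e$ with $1\le e<p$. By a \emph{component} of the pencil $\langle A,B\rangle$ we mean an irreducible component of one of its members. The vector $W=B\nabla A-A\nabla B$ is non-zero, since $A/B$ is not a $p$-th power. If a component $f=0$ has multiplicity $\mu$ in its member, then $f^{\mu-1}$ divides $W$. Moreover, at a general point of this component $W/f^{\mu-1}$ is a non-zero multiple of $\nabla f$. Summing over all components, we get
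\begin{equation}\label{multiple}
\sum(\mu-1)\deg f\le 2e .
\end{equation}

\begin{lemma}\label{extactic}
Let $k\ge1$ with $ke<p$, and put $r=k(k+3)/2$. Suppose that there are distinct components of $\langle A,B\rangle$, each of degree at most $k$, whose degrees add up to more than $r(r+1)e$. Then all but finitely many components have degree at most $k$.
\end{lemma}

\begin{proof}
The derivation $\theta(f)=\det(\nabla A,\nabla B,\nabla f)$ raises degrees by $2e-3$ and kills every member of the pencil. As multiplicities are less than $p$, we have $f\mid\theta(f)$ for every component $f=0$. Let $M_0,\dots,M_r$ be a basis of the forms of degree $k$, and let $\Xi=\det(\theta^iM_j)_{0\le i,j\le r}$. This form has degree $(r+1)k+\binom{r+1}2(2e-3)\le r(r+1)e$. If a component $f=0$ has degree at most $k$, we may choose $M_0$ divisible by $f$, and so $f\mid\Xi$. The hypothesis therefore forces $\Xi=0$.

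Since $P\times(\nabla A\times\nabla B)=eW\ne0$, the derivation $Z^{3-2e}\theta$ induces a non-zero derivation on the function field of all but finitely many components $C$. For such a $C$, the vanishing of $\Xi$ says that the morphism $(M_0:\dots:M_r)$ is not classical. Its degree is at most $ke<p$, so it is degenerate. Hence $\deg C\le k$.
\end{proof}

\section{The case $g\ge128\gamma^5$: determination of the pencil}

From now on $F$ is as in Theorem \ref{main}. Then $\gamma\ge2$, and from $g\le p(p-1)/2$ we get $p>89$ and $\gamma<p$. Choose $x\in F$ with $[F:\K(x)]=\gamma$, and write
$$d=[H:F],\qquad\delta=\gamma d,\qquad\rho=2g-2+2\gamma,\qquad k=4\gamma-3 .$$
The extension $F/\K(x)$ is tame. If $i_Q$ denotes the ramification index of a place $Q$ of $F$ in this extension, then $\sum(i_Q-1)=\rho$. So the set $\Lambda\subset\PP^1$ of its branch points has at most $\rho$ elements.

The Riemann--Hurwitz formula for $H/F$ gives $(2g-2)d\le n(n-3)$. Hence Lemma \ref{extend} applies, and $x=A/B$ with coprime forms of a degree $e$ that satisfies
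\begin{equation}\label{small}
e(n-e)\le\gamma d,\qquad e<\frac{2\delta}{n}<\frac{\gamma p}{g-1}<\frac{p}{128\gamma^3}.
\end{equation}
In particular $2k^3e<p$. We call a component of $\langle A,B\rangle$ \emph{special} if it is a line or a self-dual curve of degree at most $k$.

\begin{lemma}\label{many}
There are distinct special components whose degrees add up to at least $(64\gamma^4-2)e$.
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$, let $C_\lambda=\sum\mu_jC_j$ be the corresponding member of the pencil. The pencil has at most $en-\delta$ base points on $\cH$, and above each place of $F$ there are at most $d$ points of $\cH$. Hence
$$d\sum_{x(Q)=\lambda}(i_Q-1)\le\delta-\#\{P\in\cH: x(P)=\lambda\}\le en-\#(C_\lambda\cap\cH).$$
On a reduced plane curve of degree at most $e$, the number of branches centred in a given finite set exceeds the size of that set by at most $e^2/2$. So the right-hand side is at most
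$$n\sum_j(\mu_j-1)\deg C_j+\sum_j\varepsilon(C_j)+e^2/2 .$$
If $C_j$ has degree $c$ and is not special, then $\varepsilon(C_j)\le nc/(2\gamma)+\gamma(4\gamma+1)c^2$ by Proposition \ref{contact}. If it is special, we use $\varepsilon(C_j)\le nc$.

Let $E$ be the total degree of the special components of all $C_\lambda$ with $\lambda\in\Lambda$. Summing over $\Lambda$ and using \eqref{multiple} and \eqref{small}, we obtain
$$\rho\,\frac{e(n-e)}{\gamma}\le\rho d\le2en+nE+\rho\Big(\frac{ne}{2\gamma}+5\gamma^2e^2\Big).$$
By \eqref{small} we have $(1+5\gamma^3)e\le n/4$. It follows that $E\ge(\rho/(4\gamma)-2)e$, and $\rho\ge256\gamma^5$ completes the proof.
\end{proof}

\begin{proposition}\label{pencil}
We have $x=\varphi(u)$ for a rational function $\varphi$ of degree at most $e$, where in suitable affine coordinates $s,w$ the curve $\cH$ and the function $u$ have one of the following forms.
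\begin{itemize}
\item[(L)] $s^n+w^n=1$ and $u=s$.
\item[(U)] $w^p+w=s^n$ and $u=w-s^2/2$.
\item[(C)] $s^n+w^n=1$ or $s^pw+sw^p=1$, and $u=sw$.
\item[(M)] $s^n+w^n=1$ and $u=s^aw^b$, with coprime $a,b\ge1$ and $3\le a+b\le k$.
\end{itemize}
\end{proposition}

\begin{proof}
By L\"uroth's theorem, the algebraic closure of $\K(A/B)$ in $\K(\PP^2)$ has the form $\K(u)$. Write $u=A_0/B_0$ with coprime forms of degree $e_0$. Then $A/B=\varphi(u)$ with $e=e_0\deg\varphi$, and the two pencils have the same components. By Bertini's theorem and \eqref{multiple}, the general member of $\langle A_0,B_0\rangle$ is irreducible and reduced. For $r=k(k+3)/2=8\gamma^2-6\gamma$ we have $r(r+1)<64\gamma^4-2$. Lemmas \ref{many} and \ref{extactic} therefore give $e_0\le k$.

\medskip\noindent\emph{Step 1: pencils of lines.} Suppose that $e_0=1$, so that $u$ is the projection from a point $O$. Assume that $O$ is not $\F_{p^2}$-rational. Then $O$ lies on at most one rational line. So at all but at most two points of $\cH$ the ramification index of $u$ is $1$ or $p$. Let $Q$ be a place of $F$ with $i_Q>1$ that does not lie below one of these two points. Since $p\nmid i_Q$, the function $\varphi$ is ramified at $u(P)$ for every point $P$ above $Q$.

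The ramification indices of $x$ at all these points $P$ add up to at least $(\rho-2\gamma)d$. On the other hand, the indices of $\varphi$ at its ramification points add up to at most $4\deg\varphi$, so the same sum is at most $4\delta$. This gives $\rho\le6\gamma$, a contradiction.

Hence $O$ is rational. If $O\in\cH$, then $[H:\K(u)]=p$ is a prime larger than $\gamma$. This forces $F\subset\K(u)$, which is impossible. So $O\notin\cH$, and we are in case (L).

\medskip\noindent\emph{Step 2: the pencil comes from a linear vector field.} From now on let $e_0\ge2$. By Lemma \ref{extactic}, applied with degree $1$ to $\langle A_0,B_0\rangle$, at most $6k$ components are lines. By Lemma \ref{many}, the self-dual components thus have total degree greater than $4k^2$.

Divide $B_0\nabla A_0-A_0\nabla B_0$ by the greatest common divisor of its entries. This gives a vector $\omega$ of forms of degree $m+1\le2k-1$, with finitely many common zeros and with $P\cdot\omega(P)=0$. The rational map $G:P\mapsto\omega(P)$ restricts to the Gauss map on every component.

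On a self-dual component $C$ we have $G(C)=C^{(p)}$, and $G^{(p)}$ restricts to the Gauss map of $C^{(p)}$. By \eqref{bidual}, the map $G^{(p)}\circ G$ is defined at the general point of $C$ and is the identity there. So the vector $\omega^{(p)}(\omega(P))\times P$ vanishes on all self-dual components. Its degree is $(m+1)^2+1\le4k^2$, so it is zero. Therefore $G$ is birational with inverse $G^{(p)}$.

The scheme-theoretic fibre of $G$ over a general line $\ell$ consists of the points of $\ell$ at which $\omega$ is proportional to $\ell$. It is cut out on $\ell$ by a form of degree $m$. Hence $m=1$. From $P\cdot\omega=0$ we now get $\omega=P\times MP$ for a constant matrix $M$, which we take of trace zero.

For $R=P\times MP$ we have $R\cdot P=M^TR\cdot P=0$. So $G^{-1}$ is given both by $R\times M^TR$ and by $R\times M^{(p)}R$. It follows that $M^T$ and $M^{(p)}$ are proportional. After scaling $M$ we may assume that
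\begin{equation}\label{lie}
M^{(p)}=-M^T .
\end{equation}

\medskip\noindent\emph{Step 3: normal forms.} The derivation $\partial_M$ along the vector field $MP$ kills $u$ and preserves degrees. As $A_0$ and $B_0$ are coprime, they are eigenvectors of $\partial_M$ with the same eigenvalue. Hence they are killed by the derivation along the nilpotent part $M_0$ of $M$. If $M_0\ne0$, then $P\times M_0P$ is a constant multiple of $\omega$, and $M$ is nilpotent. Since $\omega$ has finitely many zeros, all eigenspaces of $M$ are one-dimensional. So either $M$ is nilpotent of rank two, or $M$ has three distinct eigenvalues.

Suppose that $M$ is nilpotent. The form $A_0(\exp(tM)P)$ is a polynomial in $t$ of degree at most $2k<p$ with derivative zero, and the same holds for $B_0$. So $u$ is invariant under $\exp(tM)$ for all $t\in\K$. By \eqref{lie}, $\exp(M)$ is an automorphism of $\cH$ of order $p$ that is not an elation. All such automorphisms are conjugate to $(s,w)\mapsto(s+1,w+s+1/2)$ on $w^p+w=s^n$. In these coordinates $\exp(tM)$ is $(s,w)\mapsto(s+t,w+ts+t^2/2)$, with field of invariants $\K(w-s^2/2)$. This is case (U).

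Suppose that $M$ has distinct eigenvalues $\lambda_0,\lambda_1,\lambda_2$, and let $\xi_0,\xi_1,\xi_2$ be coordinates in which it is diagonal. By \eqref{lie} there is a permutation $\pi$ with $\lambda_i^p=-\lambda_{\pi(i)}$. The equation of $\cH$ becomes $\sum c_i\xi_i^p\xi_{\pi(i)}=0$ with all $c_i\ne0$.

The quotient of two monomials occurring in $A_0$ or $B_0$ has an exponent vector $\mathbf a\in\mathbb Z^3$ with
$$\sum a_i=0,\qquad\sum a_i\lambda_i=0,\qquad|a_i|\le k .$$
Any two vectors with these properties are dependent modulo $p$. Since $2k^2<p$, they are dependent over $\mathbb Q$. So they are all multiples of one primitive such vector $\mathbf a$, and we may take $u=\xi^{\mathbf a}$. No entry of $\mathbf a$ is zero, because $e_0\ge2$.

Raising $\sum a_i\lambda_i=0$ to the $p$-th power shows that $\pi$ maps $\mathbf a$ to $\pm\mathbf a$. This rules out a $3$-cycle. If $\pi$ is the transposition $(0\,1)$, then $\mathbf a=\pm(1,1,-2)$, and scaling the coordinates gives the second form of (C). If $\pi$ is trivial, we obtain the first form of (C) or case (M).
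\end{proof}

\section{Determination of $F'$ and $F$}

Define $F'=F(u)\subset H$. Clearly $[F':\K(u)]\le\gamma$. The gonality of a function field is at least that of any of its subfields \cite[Proposition A.1]{Poo}. Hence $[F':\K(u)]=\gamma$, and $F'$ has gonality $\gamma$.

By a \emph{circle} we mean the image of $\PP^1(\F_p)$ under an automorphism of $\PP^1$. Examples are $\{v^n=c\}$ for $c\ne0$, and $\{v^p+v=0\}\cup\{\infty\}$.

\begin{lemma}\label{first}
The extension $H/F'$ is Galois of degree at most $p+1$. Moreover, for $v=u$ or $v=\sqrt u$, the extension $F(v)/\K(v)$ has degree $\gamma$, and its branch locus consists of a circle and at most two further points. If $\gamma\ge3$, one can take $v=u$. If $\gamma=2$, there are no further points.
\end{lemma}

\begin{proof}
We go through the cases of Proposition \ref{pencil}.

In case (L), the extension $H/\K(u)$ is cyclic of degree $n$. So $F'=\K(u,y)$ with $y^\gamma=1-u^n$, and the claims are clear.

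In case (U), let $T$ be the group of order $p$ generated by $(s,w)\mapsto(s+1,w+s+1/2)$. Then $H^T=\K(u,s^p-s)$ and $(s^p-s)^2=-2(u^p+u)$. As $[F'H^T:H^T]\le\gamma<p$, we have $F'\subset H^T$. Hence $F'=H^T$ and $\gamma=2$, and the claims follow.

For the remaining cases put $a=b=1$ in case (C). Let $t=s^n$ if $\cH$ is $s^n+w^n=1$, and let $t=s^pw$ otherwise. Then
$$u^n=t^a(1-t)^b .$$
The field $\K(u,t)$ is the fixed field of a cyclic group $T$ of diagonal automorphisms. Its order is $p+1$ for the first equation and $p-1$ for the second. The extension $H/\K(u,t)$ is ramified only above $u=0,\infty$. Outside $0$ and $\infty$, the branch points of $\K(u,t)/\K(u)$ form the circle
$$S:\quad u^n=a^ab^b/(a+b)^{a+b}.$$
Above each point of $S$ there is exactly one ramified place, and it has index two.

In case (C), the extension $H/\K(u)$ is Galois. Its group is dihedral, generated by $T$ and the interchange of $s$ and $w$. The inertia groups above $S$ are generated by reflections, and the conjugates of a reflection generate a subgroup of index two. So if $\gamma\ge3$, every point of $S$ is a branch point of $F'/\K(u)$. If $\gamma=2$, then $F'$ is one of the three quadratic subextensions of $H/\K(u)$. The first is generated by $\sqrt{1-4u^n}$, and we take $v=u$. For the two equations of $\cH$, the other two are given by
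$$(s^{n/2}\pm w^{n/2})^2=1\pm2u^{n/2}\quad\text{and}\quad(s^{(p-1)/2}\pm w^{(p-1)/2})^2=(1\pm2u^{n/2})/u ,$$
respectively. For these we take $v=\sqrt u$, and get $F(v)=\K(v,\sqrt{1\pm2v^n})$.

In case (M) it suffices to show that $\K(u,t)\subset F'$. The monodromy group of the polynomial $t^a(1-t)^b$ is generated by an $(a+b)$-cycle and a transposition whose product has cycles of lengths $a$ and $b$. As $\gcd(a,b)=1$, it is the symmetric group. Since $\K(u)/\K(u^n)$ is cyclic, the monodromy group of $\K(u,t)/\K(u)$ contains the alternating group. In particular it is transitive on unordered pairs.

Now let the monodromy group of $H/\K(u)$ act on the set of $\K(u)$-embeddings of $H$. Intermediate fields correspond to systems of blocks. Let $O_1,\dots,O_{a+b}$ be the blocks belonging to $\K(u,t)$. The extension $F'/\K(u)$ is tame and $F'$ has positive genus, so it has a branch point in $S$. A generator $\iota$ of an inertia group above that point interchanges two blocks, say $O_1$ and $O_2$, and fixes all other embeddings. It moves some block $J$ belonging to $F'$. Then $J$ contains no fixed point of $\iota$, so $J\subset O_1\cup O_2$.

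Assume that $J$ meets both $O_1$ and $O_2$. Then some block $J'$ belonging to $F'$ meets $O_1$ and $O_3$ but not $O_2$. As $\iota$ fixes a point of $J'$, it preserves $J'$. But it also maps a point of $J'$ into $O_2$, a contradiction. So $J$ lies in a single $O_i$, which means that $\K(u,t)\subset F'$.
\end{proof}

\begin{lemma}\label{second}
With $v$ as in Lemma \ref{first}, the extension $\K(v)/\K(x)$ is Galois of degree less than $p$, and its group preserves the circle. In particular $F(v)/F$ is Galois.
\end{lemma}

\begin{proof}
After a change of the coordinate $v$, we may assume that the circle is $S=\PP^1(\F_p)$. Write $x=\psi(v)$ and $\nu=\deg\psi$. By \eqref{small} we have $\nu\le2e<p/24$, so $\psi$ is tame. The fields $F$ and $\K(v)$ are linearly disjoint over $\K(x)$. Hence $\psi(S)\subset\Lambda$, and every point of $\psi^{-1}(\Lambda)$ at which $\psi$ is unramified is a branch point of $F(v)/\K(v)$.

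Let $\Sigma$ consist of the ramification points of $\psi$ and the further branch points of Lemma \ref{first}. Then $|\Sigma|\le2\nu$, and the ramification indices of $\psi$ on $\Sigma$ add up to at most $4\nu$. Moreover $\psi^{-1}(\psi(S))\subset S\cup\Sigma$.

Let $\mathcal Y$ be the normalization of an irreducible component of the curve $\psi(v)=\psi(v')$, and let $g_0$ be its genus. The functions $v$ and $v'$ have the same degree $h$ on $\mathcal Y$. The ramification index of $v$ at a point of $\mathcal Y$ is at most that of $\psi$ at the corresponding value of $v'$, and each value of $v'$ is taken at most $h$ times. This has two consequences. First, $2g_0-2\le-2h+h(2\nu-2)$. Second, at least $h(p+1-6\nu)$ points of $\mathcal Y$ satisfy $v\in S\setminus\Sigma$ and $v'\notin\Sigma$. At these points also $v'\in S$.

Assume that $h\ge2$. Then $(1:v:v':vv')$ is a non-degenerate morphism of degree $2h<p$, so it is classical. Taking it as both $\alpha$ and $\beta$ in Lemma \ref{sv}, we find
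$$h(p+1-6\nu)\le\frac{2hp}3+2h+2g_0-2\le h\Big(\frac{2p}3+2\nu\Big).$$
This contradicts $\nu<p/24$. Hence every component is the graph of an automorphism of $\PP^1$, and $\K(v)/\K(x)$ is Galois. Each of these automorphisms maps at least three points of $S$ into $S$, so it lies in $\PGL(2,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two items follow from Lemmas \ref{first} and \ref{second}. Let $\gamma=2$. Then $F(v)$ is the double cover of $\K(v)$ branched exactly over a circle. Write $H=\K(s,w)$ with $s^n+w^n=1$. There is an isomorphism from $F(v)$ onto $R=\K(s,w^{n/2})$ that takes $\K(v)$ to $\K(s)$. By Lemma \ref{second}, it takes $F$ to the fixed field of a group of automorphisms of $R$ preserving $\K(s)$.

The stabilizer in $\PGU(3,p)$ of the line $w=0$ preserves $R$ and contains the Galois group of $H/\K(s)$. It induces every automorphism of $\K(s)$ that preserves the circle $s^n=1$. So all automorphisms in question lift to $H$, and the image of $F$ is a Galois subfield.
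\end{proof}

\begin{remark}\label{two}\rm
The extension $H/F$ in Theorem \ref{main} need not be Galois. Let $T$ be the group of order $p$ from case (U), and let $l$ be an odd prime dividing $p+1$. The hyperelliptic field $H^T$ has an automorphism $\sigma$ of order $l$ that fixes none of the places ramified over $\K(u)$. Its fixed field $F$ has gonality two and genus $(p+1)/(2l)-1$, so the theorem applies if $p$ is large compared to $l$. If $H/F$ were Galois, its group would normalize $T$ and hence fix the unique fixed place of $T$. Then $\sigma$ would fix the pole of $u$, which it does not.
\end{remark}

\section{Consequences for the genera of subfields}\label{last}

We finish with the case that $p$ is large compared to $g$.

\begin{corollary}\label{belyi}
Let $F$ be as in Theorem \ref{main}, and suppose that $p\ge180g$. Then the following hold.
\begin{enumerate}
\item $F$ is a tame extension of a rational function field, of degree at most $6\gamma g$ and with three branch points.
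\item One of $p-1$ and $p+1$ has a divisor $j$ with $(g-1)/\gamma\le j\le6g$.
\end{enumerate}
\end{corollary}

\begin{proof}
We keep the notation of Lemma \ref{second}. Let $\Gamma\subset\PGL(2,p)$ be the Galois group of $\K(v)/\K(x)$. From $\psi(S)\subset\Lambda$ we get $p+1\le\nu\rho\le3g\nu$. So $\Gamma$ has order $\nu$ with $60<\nu<p$. By Dickson's classification of the subgroups of $\PGL(2,p)$, it lies in a dihedral subgroup $\Gamma'$ of order $2N$, where $N=p\pm1$. Let $\K(z)\subset\K(x)$ be the fixed field of $\Gamma'$.

Every point of $S$ has a non-trivial stabilizer in $\Gamma'$, since $2N>|S|$. The same holds for the at most two further branch points of $F(v)/\K(v)$, since $\Gamma$ permutes them. Hence the tame extension $F(v)/\K(z)$ is ramified only above the three branch points of $\K(v)/\K(z)$. As $[F:\K(z)]=2\gamma N/\nu\le6\gamma g$, the first item follows.

Let $j$ be the index, in the cyclic subgroup of $\Gamma'$ of order $N$, of its intersection with $\Gamma$. Then $j$ divides $N$ and $N/\nu\le j\le2N/\nu\le6g$. For a tame extension with three branch points, the Riemann--Hurwitz formula gives $2g-2\le[F:\K(z)]\le2\gamma j$.
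\end{proof}

\begin{corollary}
For each $g$, the number of isomorphism classes of subfields of $H$ of genus $g$ and gonality at most $(g/128)^{1/5}$ is bounded independently of $p$.
\end{corollary}

\begin{proof}
We may assume that $H/F$ is separable. By Grothendieck's specialization theorem \cite{SGA}, the tame fundamental group of $\PP^1$ minus three points is topologically generated by two elements. For $p\ge180g$ the claim thus follows from Corollary \ref{belyi}. For each of the finitely many remaining primes, $H$ has only finitely many separable subfields of genus at least two, by the theorem of de Franchis and Severi \cite{Kani}.
\end{proof}

\end{document}
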